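\documentclass[11pt,leqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\def\cc{{\mathbb C}}
\def\cb{{\mathcal B}}
\def\cm{{\mathcal M}}
\def\ls{\lesssim}
\def\gs{\gtrsim}
\def\loc{{\rm loc}}
\def\db{\bar\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\capa}{cap}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf Uniqueness and Solvability Characterizations for\\ Beltrami Equations with Measurable Coefficients
\footnotetext{2020 {\it Mathematics Subject Classification}: Primary 30C62; Secondary 42B20, 35J46.\endgraf
{\it Key words and phrases}. Beltrami equation, Beurling--Ahlfors transform, Weyl's lemma, very weak solution, weighted Morrey space, Fredholm index.}}
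\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\bf Abstract:} Let $\mu$ be any measurable function with $\|\mu\|_{L^\infty(\cc)}<1$, $\phi$ a quasiconformal map with Beltrami coefficient $\mu$, and $q\in(1,2)$. We show that $\db f=\mu\partial f$ has a $W^{1,q}_{\loc}$ solution which is not quasiregular if and only if the maximal function of some singular measure with respect to $|D\phi|\,dz$ is locally in $L^q$. We turn this condition into an explicit Wiener-type test and extend it to Hardy--Sobolev spaces and, under a reverse H\"older condition, to weighted Morrey spaces. We also characterize the surjectivity of $Id-\mu\cb$ on $L^q(\cc)$, where $\cb$ is the Beurling--Ahlfors transform, and, for compactly supported $\mu$, its Fredholm property and its index.
\end{minipage}
\end{center}

\section{Introduction and statement of main results}\label{s1}

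Let $K\in(1,\infty)$ and let $\mu$ be a measurable function on $\cc$ with $\|\mu\|_{L^\infty(\cc)}\le\frac{K-1}{K+1}$. By a \emph{solution} in an open set $\Omega\subset\cc$ we mean a function $f\in W^{1,1}_{\loc}(\Omega)$ such that
\begin{equation}\label{belt}
\db f=\mu\,\partial f\quad\text{almost everywhere in }\Omega.
\end{equation}
A solution is \emph{quasiregular} if it lies in $W^{1,2}_{\loc}(\Omega)$. The Cauchy and the Beurling--Ahlfors transforms,
$$\mathcal Ch(z):=\frac1\pi\int_\cc\frac{h(u)}{z-u}\,du\quad\text{and}\quad
\cb h(z):=-\frac1\pi\,{\rm p.\,v.}\int_\cc\frac{h(u)}{(z-u)^2}\,du,$$
satisfy $\db\mathcal C=Id$ and $\partial\mathcal C=\cb$. Thus uniqueness and solvability for the inhomogeneous form of \eqref{belt} amount to injectivity and surjectivity of $Id-\mu\cb$.

Both are understood when $\mu$ has some regularity. For compactly supported $\mu\in{\rm CMO}(\cc)$, Iwaniec \cite{I} deduced from Uchiyama's theorem on compact commutators \cite{U} that $Id-\mu\cb$ is invertible on $L^q(\cc)$ for every $q\in(1,\infty)$. Clop and Cruz \cite{CC} carried this over to weighted Lebesgue spaces, and Tao, Yang and Yang \cite{TYY} to weighted Morrey spaces. For versions of Weyl's lemma with Sobolev coefficients, see \cite{CFMOZ,BCO}.

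For measurable $\mu$, the worst case is also understood. Building on Astala's area distortion theorem \cite{A}, Astala, Iwaniec and Saksman \cite{AIS} proved invertibility for $\frac{2K}{K+1}<q<\frac{2K}{K-1}$. This now also follows from the recent computation of the norm of $\cb$ in \cite{Ag}. Petermichl and Volberg \cite{PV} proved that solutions in $W^{1,2K/(K+1)}_{\loc}$ are quasiregular. For smaller exponents some coefficients admit \emph{pathological} solutions, namely, solutions which are not quasiregular. This phenomenon goes back to Serrin \cite{Se}, and Astala, Faraco and Sz\'ekelyhidi \cite{AFS} found examples which are singular in every open set. At the exponent $1$ it occurs even for elliptic equations with continuous coefficients, as Jin, Maz'ya and Van Schaftingen \cite{JMV} showed in answer to a question of Brezis.

These results do not say what happens for a \emph{given} coefficient outside the critical interval. Uniqueness and solvability together are governed by a Muckenhoupt or reverse H\"older condition; see \cite{AIS} and Shen \cite{Sh}. We know of no earlier characterization of either property alone. In this article we characterize each of them, with no regularity assumption on $\mu$, in terms of a single solution. To state the results we need two definitions.

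\begin{defn}\label{d1}
Let $q\in[1,\infty)$, $\kappa\in[0,1)$ and let $w$ belong to the Muckenhoupt class $A_q(\cc)$. The \emph{weighted Morrey space} $X:=L_w^{q,\kappa}(\cc)$ of \cite{KS} is given by the norm
$$\|g\|_X:=\sup_Q\left\{\frac1{[w(Q)]^\kappa}\int_Q|g|^qw\right\}^{1/q},$$
where $Q$ runs over all squares and $w(Q):=\int_Qw$. We write $g\in X_{\loc}$ if $g\chi_Q\in X$ for every $Q$. A function $f\in W^{1,1}_{\loc}(\Omega)$ belongs to $M^1X_{\loc}(\Omega)$ if, for every square $Q\Subset\Omega$, there is a non-negative $g\in X$ such that
\begin{equation}\label{haj}
|f(z)-f(u)|\le|z-u|\,[g(z)+g(u)]\quad\text{for all $z,u\in Q$ outside a null set.}
\end{equation}
\end{defn}

For $q>1$, condition \eqref{haj} just says that $|Df|:=|\partial f|+|\db f|$ is locally in $X$. For $X=L^1(\cc)$, it says that the derivatives of $f$ are locally in the Hardy space; see \cite{H,KoS}.

\begin{defn}\label{d2}
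Fix a quasiconformal homeomorphism $\phi$ of $\cc$ which solves \eqref{belt}, and let $\rho:=|D\phi|$. By a \emph{singular measure} we mean a non-zero, finite, positive, compactly supported Borel measure $\nu$ which is concentrated on a set of area zero. We let
$$\cm_\phi\nu(z):=\sup_{Q\ni z}\frac{\nu(Q)}{\int_Q\rho}\quad\text{and}\quad
f_\nu(z):=\frac1\pi\int_\cc\frac{d\nu(u)}{\phi(z)-\phi(u)}.$$
\end{defn}

In what follows, $\langle g\rangle_Q$ is the mean value of $g$ over $Q$. Our first result says that pathological solutions are always detected by positive measures.

\begin{thm}\label{t1}
Let $X$ be as in Definition \ref{d1} and let $E$ be a relatively closed subset of $\Omega$, possibly $\Omega$ itself.
\begin{enumerate}
\item[{\rm(i)}] If some solution in $M^1X_{\loc}(\Omega)$ is quasiregular in $\Omega\setminus E$ but not in $\Omega$, then $E$ supports a singular measure $\nu$ with $\cm_\phi\nu\in X_{\loc}$.
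\item[{\rm(ii)}] Assume that there exist $\kappa'\in(\kappa,1)$ and a positive constant $C$ such that, for every square $Q$,
\begin{equation}\label{RH}
\|\rho\chi_Q\|_{L_w^{q,\kappa'}(\cc)}\le C\langle\rho\rangle_Q\,[w(Q)]^{(1-\kappa')/q}.
\end{equation}
If $\nu$ is a singular measure with $\cm_\phi\nu\in X_{\loc}$, then $f_\nu$ is a solution in $M^1X_{\loc}(\cc)$, and $\cc\setminus\supp\nu$ is the largest open set in which it is quasiregular.
\end{enumerate}
\end{thm}

Condition \eqref{RH} holds for \emph{every} $\mu$ when $w\equiv1$ and $\frac q{1-\kappa}<\frac{2K}{K-1}$. It holds for \emph{every} $X$ when $\mu\in{\rm CMO}(\cc)$ has compact support; see Remark \ref{r-RH}. In particular, Theorem \ref{t1} with $X=L^1(\cc)$ decides uniqueness at the Hardy space endpoint of Iwaniec's theorem.

For Lebesgue spaces the measure can be eliminated. Let $q\in(1,2)$, $p:=\frac q{q-1}$, and let $A$ be a large constant depending only on $K$. For a square $Q$, let $\ch(Q)$ be the family of maximal dyadic subsquares $R$ of $Q$ with $\langle\rho\rangle_R/\langle\rho\rangle_Q\notin[A^{-1},A]$. Define
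\begin{equation}\label{rec}
c_0(Q):=\langle\rho\rangle_Q^p|Q|\quad\text{and}\quad
c_{n+1}(Q):=\Bigg\{[c_0(Q)]^{1-q}+\Bigg[\sum_{R\in\ch(Q)}c_n(R)\Bigg]^{1-q}\Bigg\}^{1-p},
\end{equation}
with $0^{1-q}:=\infty$ and $\infty^{1-p}:=0$. These are the series and parallel laws of a nonlinear electrical network. The sequence $c_n(Q)$ is non-increasing, and we call its limit $\capa_p(Q)$.

\begin{thm}\label{t2}
Let $q\in(1,2)$ and $p:=\frac q{q-1}$. The following statements are equivalent:
\begin{enumerate}
\item[{\rm(i)}] every solution in $W^{1,q}_{\loc}(\Omega)$ is quasiregular;
\item[{\rm(ii)}] no singular measure $\nu$ supported in $\Omega$ satisfies $\cm_\phi\nu\in L^q_{\loc}(\cc)$;
\item[{\rm(iii)}] $\capa_p(Q)=0$ for every square $Q\Subset\Omega$.
\end{enumerate}
If $\Omega=\cc$ and $\mu$ has compact support, they hold if and only if $Id-\mu\cb$ is injective on $L^q(\cc)$.
\end{thm}

Either part of the next corollary contains the theorem of Petermichl and Volberg. For (i), one uses Astala's theorem that $\rho$ is locally in weak $L^{2K/(K-1)}$.

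\begin{cor}\label{c1}
\begin{enumerate}
\item[{\rm(i)}] The statements of Theorem \ref{t2} hold if, for every square $Q\Subset\Omega$,
\begin{equation}\label{dist}
\int_1^\infty\big[t^p\,|\{z\in Q:\ \rho(z)>t\}|\big]^{1-q}\,\frac{dt}t=\infty.
\end{equation}
\item[{\rm(ii)}] For every pathological solution $f\in W^{1,1}_{\loc}(\Omega)$, there exist a square $Q\Subset\Omega$ and $c>0$ such that, for all small $s>0$,
$$\sup_{F\subset Q,\ |F|\le s}\int_F|Df|\ge c\,s^{\frac{K-1}{2K}}.$$
\end{enumerate}
\end{cor}

Both parts are sharp; see Remark \ref{r-rad}. We next characterize solvability.

\begin{thm}\label{t3}
Let $q\in(1,2)$ and $p:=\frac q{q-1}$. The following statements are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $Id-\mu\cb$ maps $L^q(\cc)$ onto itself;
\item[{\rm(ii)}] there is a constant $C$ such that $\||Df|\|_{L^p(\cc)}\le C\|\db f-\mu\partial f\|_{L^p(\cc)}$ for all $f\in C_c^\infty(\cc)$;
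\item[{\rm(iii)}] there is a constant $C$ such that, for every square $Q$, every $t>0$ and every $g=P\circ\phi$ with $P$ a holomorphic polynomial of degree at most $K$,
\begin{equation}\label{tail}
\int_Q\min\{|Dg|,t\}^p\le C\left[|Q|\big\langle|Dg|^2\big\rangle_{2Q}^{p/2}+t^{p-2}\int_{2Q\cap\{|Dg|>t\}}|Dg|^2\right].
\end{equation}
\end{enumerate}
\end{thm}

Without its last term, \eqref{tail} is a reverse H\"older inequality of the kind used in \cite{Sh}. That term is what separates solvability from unique solvability. Finally, we identify the Fredholm operators among the $Id-\mu\cb$. Let $n_p(z)$ be the least integer $n\ge0$ such that $|\phi-\phi(z)|^n\rho$ belongs to $L^p$ near $z$, and let $n_p(z):=\infty$ if there is none.

\begin{thm}\label{t4}
Let $q\in(1,2)$, $p:=\frac q{q-1}$ and let $\mu$ have compact support. Then $Id-\mu\cb$ is a Fredholm operator on $L^q(\cc)$ if and only if Theorem \ref{t3}{\rm(iii)} holds and $\sum_{z\in\cc}n_p(z)<\infty$. In this case its index equals $\sum_{z\in\cc}n_p(z)$.
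\end{thm}

By duality, these theorems also decide when $Id-\mu\cb$, with $\mu$ compactly supported, has dense range, has closed range or is Fredholm on $L^p(\cc)$ for $p>2$. Taking real parts in Theorem \ref{t2}, one finds exactly which planar equations ${\rm div}(\mathbb A\nabla u)=0$, with $\mathbb A$ symmetric, uniformly elliptic and of determinant one, have local pathological solutions in $W^{1,q}$; see \cite[Chapter 16]{AIM} for this correspondence. We do not treat general matrices $\mathbb A$, and we obtain no characterization in $W^{1,1}$ itself.

The rest of the article is arranged as follows.

In Section \ref{s2}, we prove Theorem \ref{t1}. For (i), we pair a pathological solution with a Lipschitz function of $\phi$, supplied by a theorem of Uy \cite{Uy}. The distributional and the pointwise Jacobians of this pair differ, although, as in M\"uller \cite{M}, their difference has density zero almost everywhere. Frostman's construction then yields a positive measure. For (ii), we use the change of variables of \cite{AIS}. The resulting weight need not be in $A_q$, but it is in $A_\infty$, and this is enough for positive measures.

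In Section \ref{s3}, we prove Theorem \ref{t2} and Corollary \ref{c1} by identifying singular measures with flows of finite energy on a tree, in the spirit of Lyons \cite{L}.

In Section \ref{s4}, we prove Theorems \ref{t3} and \ref{t4}. We use the Lipschitz truncation of Acerbi and Fusco \cite{AF} and a comparison with exact solutions as in Caffarelli and Peral \cite{CP}.

We end with some notation. Squares are half-open with sides parallel to the axes, $\ell(Q)$ is the side length, and $tQ$ is the concentric dilate. We write $\rho(Q):=\int_Q\rho$, and similarly for other weights. The Hardy--Littlewood maximal operator is $\cm$, and $\cm_sg:=[\cm(|g|^s)]^{1/s}$. The symbols $\ls$ and $\sim$ hide positive constants which do not depend on the varying squares, points and levels.

\section{Uniqueness characterization via singular measures}\label{s2}

We begin with standard facts from \cite[Chapters 3, 5 and 13]{AIM}. The maps $\phi$ and $\phi^{-1}$ preserve null sets, and the Jacobian $J$ of $\phi$ satisfies $0<J\le\rho^2\le KJ$ almost everywhere. The quasiregular solutions are the functions $H\circ\phi$ with $H$ holomorphic. For distinct points $z,u,z_0$,
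\begin{equation}\label{qs}
\frac{|\phi(z)-\phi(z_0)|}{|\phi(u)-\phi(z_0)|}\ls\max\{t^K,t^{1/K}\},\quad\text{where }t:=\frac{|z-z_0|}{|u-z_0|}.
\end{equation}
The weights $\rho$ and $J$ are in $A_\infty(\cc)$ and there is an exponent $r>2$ such that, for every square $Q$,
\begin{equation}\label{geh}
\langle\rho^{1/2}\rangle_Q^2\sim\langle\rho\rangle_Q\sim\langle J\rangle_Q^{1/2}\sim\langle\rho^r\rangle_Q^{1/r}\sim\frac{\diam\phi(Q)}{\ell(Q)}.
\end{equation}
All these constants depend only on $K$. If $U\in W^{1,2}_{\loc}(\cc)$, then $U\circ\phi\in W^{1,2}_{\loc}(\cc)$ and the chain rule gives
\begin{equation}\label{chain}
(\db-\mu\partial)(U\circ\phi)=(1-|\mu|^2)\,\overline{\partial\phi}\,(\db U)\circ\phi.
\end{equation}
For $s\in(0,1)$, the operator $\cm_s$ is bounded on $X$, because $\cm$ is bounded on $L_w^{q/s,\kappa}(\cc)$; see \cite{KS}.

We shall twice construct a measure in the following way. Let $a$ be a non-negative function on the dyadic subsquares of a square $Q_0$ which is \emph{additive}, that is, $a(Q)$ is the sum of the values on the four quarters of $Q$. Then $a$ defines a measure on the compact space of infinite descending chains of dyadic squares. Send each chain to the point to which it shrinks, and let $\nu_a$ be the image measure. It is supported in $\overline{Q_0}$, has mass $a(Q_0)$ and satisfies, for every Borel set $F$ and every $n$,
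\begin{equation}\label{push}
\nu_a(F)\le\sum\big\{a(Q):\ \ell(Q)=2^{-n}\ell(Q_0),\ \overline Q\cap F\ne\emptyset\big\}.
\end{equation}

\subsection{Proof of Theorem \ref{t1}(i)}

The main step is the following lemma, which needs only $f\in W^{1,1}_{\loc}$. Let $r':=\frac r{r-1}<2$, with $r$ as in \eqref{geh}.

\begin{lem}\label{l-defect}
Let $f$ be a solution which is quasiregular in $\Omega\setminus E$ but not in $\Omega$. Then there exist a square $Q_0$ with $20Q_0\Subset\Omega$ and a singular measure $\nu$ supported in $E\cap\overline{Q_0}$ such that, for every square $R$ which meets $\overline{Q_0}$ and has $\ell(R)\le\ell(Q_0)$,
\begin{equation}\label{growth}
\nu(R)\ls\rho(R)\left[1+\frac1{\ell(R)}\inf_{c\in\cc}\big\langle|f-c|^{r'}\big\rangle_{4R}^{1/r'}\right].
\end{equation}
\end{lem}

\begin{proof}
Write $\{f,G\}:=\partial f\,\db G-\db f\,\partial G$. We divide the proof into three steps.

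\emph{Step 1. A non-zero distribution.} Choose $Q_0$ such that $20Q_0\Subset\Omega$ and $|Df|\notin L^2(\frac14Q_0)$. Let $\theta_0$ be smooth, compactly supported in the interior of $Q_0$, and equal to $1$ on $\frac12Q_0$. Let
$$\Phi:=\frac{\partial f}{\partial\phi}\circ\phi^{-1}\quad\text{and}\quad
H(\zeta):=\frac1\pi\int_\cc\frac{\{f,\theta_0\}(z)}{\zeta-\phi(z)}\,dz.$$
By \eqref{belt}, $df=(\Phi\circ\phi)\,d\phi$ almost everywhere. Hence $\Phi$ is essentially unbounded on $\phi(\frac14Q_0)$, whereas $H$ is bounded there. So there is a compact set $F\subset\phi(\frac14Q_0)$ of positive area on which $\Phi\ne H$ and on which $\Phi$ and $\rho\circ\phi^{-1}$ are bounded.

Uy's theorem \cite{Uy} states that, for any compact set $F$ of positive area, there is a non-constant bounded Lipschitz function $\eta_0$ on $\cc$ which is holomorphic outside $F$. Then $\db\eta_0$ is a non-zero bounded function supported in $F$. We can therefore choose $\beta\in C_c^\infty(\cc)$ such that $\psi:=\beta\,\db\eta_0$ satisfies $\int(\Phi-H)\psi\ne0$. The function
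$$\mathcal C\psi=\beta\eta_0-\mathcal C(\eta_0\db\beta)$$
is Lipschitz, since $\eta_0\db\beta$ is Lipschitz with compact support. Let $G:=(\mathcal C\psi)\circ\phi$. This function is continuous, belongs to $W^{1,2}_{\loc}(\cc)$, is differentiable almost everywhere, and satisfies
$$|DG|\ls\rho,\qquad\{f,G\}=[(\Phi\psi)\circ\phi]\,J,\qquad|\{f,G\}|\ls\rho.$$
For $\theta\in C_c^\infty(\Omega)$, define
$$T(\theta):=\int_\cc\{f,G\theta\}=\int_\cc\theta\{f,G\}+\int_\cc G\{f,\theta\}.$$
A change of variables and the Fubini theorem give $T(\theta_0)=\int(\Phi-H)\psi\ne0$.

\emph{Step 2. Local estimates.} For a dyadic subsquare $Q$ of $Q_0$, let $\gamma(Q)$ be the supremum of $|T(\theta)|$ over all smooth $\theta$ supported in $2Q$ with $|\theta|\le1$ and $|D\theta|\le1/\ell(Q)$. For $R$ as in the lemma, let $\gamma^*(R)$ be the sum of $\gamma(Q)$ over the dyadic $Q$ with $\ell(R)/2<\ell(Q)\le\ell(R)$ and $\overline Q\cap R\ne\emptyset$. There are at most $16$ such squares, and $2Q\subset4R$ for each of them. We claim that
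\begin{enumerate}
\item[(a)] $\gamma^*(R)=0$ if $4R\cap E=\emptyset$;
\item[(b)] $\gamma^*(R)$ is at most a constant multiple of the right-hand side of \eqref{growth};
\item[(c)] for almost every $z\in Q_0$, $\gamma^*(R)=o(|R|)$ as the squares $R$ centered at $z$ shrink.
\end{enumerate}
If $f$ is in $W^{1,2}$ near $\supp\theta$, then $\int\{f,G\theta\}=0$, which gives (a). Next, $f\in L^2_{\loc}$ by the Sobolev embedding, so $(f-c)G\in W^{1,1}_{\loc}$ for any $c\in\cc$. Hence
$$\int_\cc G\{f,\theta\}=-\int_\cc(f-c)\{G,\theta\},$$
and (b) follows from the H\"older inequality and \eqref{geh}. For (c), let $z$ be a Lebesgue point of $Df$ and of $\{f,G\}$ at which $G$ is differentiable. Put $f_0(u):=Df(z)(u-z)$ and $G_0(u):=DG(z)(u-z)$. Since $\int\{f,\theta\}=0$ and $\int\{f_0,G_0\theta\}=0$, we have
$$T(\theta)=\int_\cc\theta\big[\{f,G\}-\{f_0,G_0\}\big]+\int_\cc[G-G(z)-G_0]\{f,\theta\}+\int_\cc G_0\{f-f_0,\theta\}.$$
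Each term is $o(|R|)$, uniformly over the test functions which enter $\gamma^*(R)$. This proves (c).

\emph{Step 3. The measure.} Let $\{Q_j\}_{j\ge1}$ be a finite partition of $Q_0$ into dyadic squares. By \cite[Lemma 3.1]{HP}, there are smooth functions $\theta_j$ supported in $\frac32Q_j$ with $|\theta_j|\ls1$, $|D\theta_j|\ls1/\ell(Q_j)$ and $\sum_{j\ge1}\theta_j=1$ on $Q_0$. Thus
$$0<|T(\theta_0)|\le\sum_{j\ge1}|T(\theta_0\theta_j)|\ls\sum_{j\ge1}\gamma(Q_j).$$
So there is $\delta>0$ such that $\sum_{j\ge1}\gamma(Q_j)\ge\delta$ for all such partitions.

Fix $n$. Let $m_n:=\gamma$ on the squares of generation $n$. On earlier generations, let $m_n(Q)$ be the minimum of $\gamma(Q)$ and the sum of $m_n$ over the quarters of $Q$. Then $m_n(Q_0)$ is the sum of $\gamma$ over some finite partition, so $m_n(Q_0)\ge\delta$. Put $a_n(Q_0):=\delta$, and successively divide $a_n(Q)$ among the quarters of $Q$ in proportion to $m_n$. By induction, $a_n\le m_n\le\gamma$ up to generation $n$. A diagonal subsequence converges to an additive function $a\le\gamma$ with $a(Q_0)=\delta$.

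By \eqref{push}, the measure $\nu:=\nu_a$ satisfies $\nu(R)\le\gamma^*(R)$. It is supported in $E$ by (a) and satisfies \eqref{growth} by (b). By (c), its density vanishes almost everywhere, so it is singular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(i)]
Take $Q_0$ and $\nu$ from Lemma \ref{l-defect}, and let $g\in X$ satisfy \eqref{haj} on $20Q_0$. Define $s$ by $\frac{2s}{2-s}=r'$, so that $s<1$. The Sobolev--Poincar\'e inequality of Haj{\l}asz \cite[Theorem 8.7]{H} gives
$$\inf_{c\in\cc}\big\langle|f-c|^{r'}\big\rangle_{4R}^{1/r'}\ls\ell(R)\langle g^s\rangle_{12R}^{1/s}$$
for the squares $R$ in Lemma \ref{l-defect}. Any larger square $R$ which meets $\overline{Q_0}$ has $\rho(R)\gs\rho(Q_0)$. Therefore $\cm_\phi\nu\ls1+\cm_sg\in X_{\loc}$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}(ii)}

In this subsection we assume \eqref{RH}. It implies that, for all squares $R\subset Q$,
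\begin{equation}\label{RH2}
\int_R\rho^qw\ls\langle\rho\rangle_Q^q\,[w(Q)]^{1-\kappa'}[w(R)]^{\kappa'}.
\end{equation}
Let $\varphi_\varepsilon$ be a standard non-negative radial mollifier supported in $\{|\zeta|\le\varepsilon\}$. For a finite positive measure $\nu$ with compact support, let $\lambda$ be its image under $\phi$, and define
$$U_\varepsilon:=\mathcal C(\lambda*\varphi_\varepsilon)\quad\text{and}\quad
\Gamma\nu(z):=\sup\big\{|DU_\varepsilon(\zeta)|:\ \varepsilon>0,\ |\zeta-\phi(z)|\le\varepsilon\big\}.$$
The function $\mathcal C\varphi_\varepsilon(\zeta)$ equals $\frac1{\pi\zeta}$ for $|\zeta|\ge\varepsilon$. Everywhere, it is at most $\frac1{\pi|\zeta|}$ in modulus and its gradient is $O((\varepsilon+|\zeta|)^{-2})$. Comparing kernels, we obtain
\begin{equation}\label{cot}
\Gamma\nu\ls(\cb_*\lambda+\cm\lambda)\circ\phi,
\end{equation}
where $\cb_*$ is the maximal truncated Beurling--Ahlfors transform.

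\begin{lem}\label{l-local}
If $\nu$ is concentrated in a square $Q$, then
$$\int_Q(\rho\,\Gamma\nu)^qw\ls\int_{4Q}(\cm_\phi\nu)^qw.$$
\end{lem}

\begin{proof}
Let $v:=\rho^qw$. By \eqref{RH2} and $\rho,w\in A_\infty(\cc)$, every square $R$ satisfies
$$\langle v\rangle_R\ls\langle\rho\rangle_R^q\langle w\rangle_R\ls\exp\langle\log v\rangle_R.$$
Hence $v\in A_\infty(\cc)$. The image $\sigma$ of $v\,dz$ under $\phi$ is also an $A_\infty$ measure. Indeed, area is the image of $J\,dz$, both $v$ and $J$ are in $A_\infty(\cc)$, and by \eqref{qs} the preimage of a square lies between two concentric squares of comparable size.

We first show that
\begin{equation}\label{CF}
\int_Q(\Gamma\nu)^qv\ls\int_{\phi(2Q)}(\cm\lambda)^q\,d\sigma.
\end{equation}
By $\cm(\lambda*\varphi_\varepsilon)\ls\cm\lambda$ and the Fatou lemma, it suffices to do so when $\lambda$ is a smooth function supported in $\phi(\frac32Q)$. By \eqref{qs}, there is $t_0\sim\lambda(\cc)/|\phi(Q)|$ such that $\cb_*\lambda\le t_0$ outside $\phi(2Q)$ and $\cm\lambda\gs t_0$ on $\phi(2Q)$. The good-$\lambda$ inequality of Coifman and Fefferman \cite{CF} gives $\delta>0$ such that, for small $\eta>0$ and all $t>0$,
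$$\sigma(\{\cb_*\lambda>3t,\ \cm\lambda\le\eta t\})\ls\eta^\delta\sigma(\{\cb_*\lambda>t\}).$$
We use it for $t>t_0$. The finite quantity $I(N):=\int_0^Nt^{q-1}\sigma(\phi(2Q)\cap\{\cb_*\lambda>t\})\,dt$ then satisfies
$$I(3N)\ls t_0^q\,\sigma(\phi(2Q))+\eta^\delta I(N)+\eta^{-q}\int_{\phi(2Q)}(\cm\lambda)^q\,d\sigma.$$
Take $\eta$ small, let $N\to\infty$ and apply \eqref{cot}. This yields \eqref{CF}.

Now let $z\in2Q$. By \eqref{qs}, \eqref{geh} and the doubling property of $J$,
$$\cm\lambda(\phi(z))\ls\sup_{z\in R\subset4Q}\frac{\nu(R)}{J(R)}\sim\sup_{z\in R\subset4Q}\frac{\nu(R)}{\rho(R)\langle\rho\rangle_R}.$$
On at least half of $R$ we have $\rho\le2\langle\rho\rangle_R$, and there the last quotient is at most $2h$, where $h:=\chi_{4Q}\,\rho^{-1}\cm_\phi\nu$. Hence $(\cm\lambda)\circ\phi\ls\cm_sh$ on $2Q$ for each fixed $s>0$. Choose $s$ so small that $v\in A_{q/s}(\cc)$. Then the right-hand side of \eqref{CF} is at most a constant multiple of $\int h^qv=\int_{4Q}(\cm_\phi\nu)^qw$.
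\end{proof}

\begin{lem}\label{l-morrey}
If $\cm_\phi\nu\in X_{\loc}$, then $\rho\,\Gamma\nu\in X_{\loc}$.
\end{lem}

\begin{proof}
Fix a square $Q_0\supset\supp\nu$. Since $w$ is doubling, it suffices to prove $\int_R(\rho\,\Gamma\nu)^qw\ls[w(R)]^\kappa$ for squares $R$ which meet $Q_0$ and have $\ell(R)\le\ell(Q_0)$. For the restriction of $\nu$ to $2R$, this follows from Lemma \ref{l-local}.

Let $\nu'$ be the rest of $\nu$, let $R_j:=2^jR$, and let $j_0$ be the least $j\ge1$ with $R_j\supset Q_0$. The squares $R_1,\dots,R_{j_0}$ lie in a fixed dilate of $Q_0$. For $z\in R$, the kernel bound, \eqref{qs} and \eqref{geh} give
$$\Gamma\nu'(z)\ls\int_\cc\frac{d\nu'(u)}{|\phi(z)-\phi(u)|^2}\ls\sum_{j=1}^{j_0}\frac{\nu(R_j)}{J(R_j)}
\ls\sum_{j=1}^{j_0}\frac{\inf_{R_j}\cm_\phi\nu}{\langle\rho\rangle_{R_j}}\ls\sum_{j=1}^{j_0}\frac{[w(R_j)]^{(\kappa-1)/q}}{\langle\rho\rangle_{R_j}}.$$
Applying \eqref{RH2} with $Q=R_j$, we find that
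$$\left[\int_R(\rho\,\Gamma\nu')^qw\right]^{1/q}\ls[w(R)]^{\kappa/q}\sum_{j=1}^\infty\left[\frac{w(R)}{w(R_j)}\right]^{(\kappa'-\kappa)/q}.$$
The series converges geometrically because $w\in A_\infty(\cc)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(ii)]
Let $Q$ be a square, $z\in Q$ and $d:=\diam\phi(Q)$. By \eqref{qs}, the set $\{u:\ |\phi(u)-\phi(z)|\le d\}$ lies in a square $Q'$ centered at $z$ with $\ell(Q')\sim\ell(Q)$. If $\cm_\phi\nu(z)<\infty$, then $\nu(\{z\})=0$ and \eqref{geh} gives
\begin{equation}\label{near}
|f_\nu(z)-U_d(\phi(z))|\ls\int_{Q'}\frac{d\nu(u)}{|\phi(z)-\phi(u)|}\ls\sum_{j=0}^\infty\frac{\nu(2^{-j}Q')}{\diam\phi(2^{-j}Q')}\ls\ell(Q)\,\cm_\phi\nu(z).
\end{equation}
Since $X_{\loc}\subset L^1_{\loc}(\cc)$, it follows that $U_\varepsilon\circ\phi\to f_\nu$ in $L^1_{\loc}(\cc)$ as $\varepsilon\to0$. The gradients of $U_\varepsilon\circ\phi$ are dominated by $\rho\,\Gamma\nu$, which is locally integrable by Lemma \ref{l-morrey}. Hence $f_\nu\in W^{1,1}_{\loc}(\cc)$ and the gradients converge weakly in $L^1_{\loc}(\cc)$.

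The measure $\lambda$ is singular, so $\db U_\varepsilon=\lambda*\varphi_\varepsilon\to0$ almost everywhere. By \eqref{chain} and dominated convergence, $(\db-\mu\partial)(U_\varepsilon\circ\phi)\to0$ in $L^1_{\loc}(\cc)$. Thus $f_\nu$ is a solution.

To verify \eqref{haj} on a square $Q_0$, take distinct $z,u\in Q_0$ and a square $Q\subset Q_0$ containing both, with $\ell(Q)\le2|z-u|$. Each point of the segment from $\phi(z)$ to $\phi(u)$ is within distance $d$ of each point of $\phi(Q)$. So, by \eqref{geh},
$$|U_d(\phi(z))-U_d(\phi(u))|\le d\inf_Q\Gamma\nu\ls\ell(Q)\big\langle(\rho\,\Gamma\nu)^{1/2}\big\rangle_Q^2.$$
Together with \eqref{near}, this gives \eqref{haj} with $g$ a constant multiple of
$$\chi_{Q_0}\cm_\phi\nu+\cm_{1/2}(\chi_{Q_0}\,\rho\,\Gamma\nu)\in X.$$

Finally, $f_\nu=(\mathcal C\lambda)\circ\phi$ is quasiregular in an open set $O$ if and only if $\mathcal C\lambda$ agrees almost everywhere with a holomorphic function in $\phi(O)$. Since $\db\mathcal C\lambda=\lambda$, this means that $\nu(O)=0$.
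\end{proof}

\begin{rem}\label{r-RH}
By the H\"older inequality, the left-hand side of \eqref{RH} is at most $(\int_Q\rho^tw)^{1/t}$, where $t:=q/(1-\kappa')$. Astala's theorem gives $\langle\rho^t\rangle_Q^{1/t}\ls\langle\rho\rangle_Q$ for all $t<\frac{2K}{K-1}$; see \cite[Chapter 13]{AIM}. So \eqref{RH} holds if $w\equiv1$ and $\frac q{1-\kappa}<\frac{2K}{K-1}$. If $\mu\in{\rm CMO}(\cc)$ has compact support, then this reverse H\"older inequality holds for every finite $t$. To see this, apply Iwaniec's theorem \cite{I} to the product of $\phi-\langle\phi\rangle_Q$ and a cut-off function. The reverse H\"older inequality for $w$ then gives \eqref{RH} for every $X$.
\end{rem}

\section{Uniqueness characterization via capacities}\label{s3}

In this section we prove Theorem \ref{t2} and Corollary \ref{c1}. We need the following simple lemma.

\begin{lem}\label{l-ac}
Let $\nu$ be a singular measure, $S$ a Borel set and $h\in L^1_{\loc}(\cc)$ non-negative. If $\nu(R)\le\int_{4R}h$ for all sufficiently small squares $R$ of a dyadic grid which meet $S$, then $\nu(S)=0$.
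\end{lem}

\begin{proof}
Otherwise $S$ contains a compact set $F$ with $|F|=0<\nu(F)$. Cover $F$ by dyadic squares of one small size. This bounds $\nu(F)$ by a constant multiple of the integral of $h$ over an arbitrarily small neighborhood of $F$, which is impossible.
\end{proof}

The members of $\ch(Q)$ with large mean have total area at most $|Q|/A$. Those with small mean have total $\rho$-measure at most $\rho(Q)/A$. Since $\rho\in A_\infty(\cc)$, we can fix $A$, depending only on $K$, such that
\begin{equation}\label{sparse}
S_Q:=Q\setminus\bigcup_{R\in\ch(Q)}R\quad\text{satisfies}\quad|S_Q|\ge\frac{|Q|}2.
\end{equation}
By maximality, $\langle\rho\rangle_R\le4A\langle\rho\rangle_Q$ for $R\in\ch(Q)$. In particular, $\sum_{R\in\ch(Q)}c_0(R)<\infty$.

Let $\mathcal T$ be the tree consisting of a square $Q_0$, the members of $\ch(Q_0)$, the members of their families, and so on. A \emph{unit flow} is a function $a:\mathcal T\to[0,1]$ with $a(Q_0)=1$ and $a(Q)=\sum_{R\in\ch(Q)}a(R)$ for all $Q\in\mathcal T$. Its \emph{energy} is
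$$\mathcal E(a):=\sum_{Q\in\mathcal T}[a(Q)]^q[c_0(Q)]^{1-q}=\sum_{Q\in\mathcal T}\left[\frac{a(Q)}{\rho(Q)}\right]^q|Q|.$$

\begin{lem}\label{l-flow}
A unit flow of finite energy exists if and only if $\capa_p(Q_0)>0$.
\end{lem}

\begin{proof}
By the H\"older inequality, the infimum of $\sum_ja_j^qb_j^{1-q}$ over $a_j\ge0$ with $\sum_ja_j=1$ is $(\sum_jb_j)^{1-q}$. Since $(1-p)(1-q)=1$, induction and \eqref{rec} show that $[c_n(Q_0)]^{1-q}$ is the infimum of the energies of unit flows on the tree cut off after $n$ generations. This proves the necessity.

If $\capa_p(Q_0)>0$, take such truncated flows $a_n$ with energies at most a fixed $M$, and pass to a pointwise convergent subsequence. For any family $\mathcal F\subset\ch(Q)$ and large $n$,
$$\sum_{R\in\mathcal F}a_n(R)\le M^{1/q}\Bigg[\sum_{R\in\mathcal F}c_0(R)\Bigg]^{1/p}.$$
So the series $\sum_{R\in\ch(Q)}a_n(R)$ have uniformly small tails, and the limit is a unit flow. Its energy is at most $M$ by the Fatou lemma.
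\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Theorem \ref{t1}, with $X=L^q(\cc)$ and $E=\Omega$, and Remark \ref{r-RH} show that (i) and (ii) are equivalent.

Suppose that (ii) fails for a measure $\nu$. Choose $Q_0\Subset\Omega$ with $\nu(Q_0)>0$, and normalize so that $\nu(Q_0)=1$. If $Q\in\mathcal T$ and a dyadic square $P\subset Q$ meets $S_Q$, then
$$\nu(P)\le\rho(P)\inf_P\cm_\phi\nu\le A\langle\rho\rangle_Q\int_P\cm_\phi\nu.$$
By Lemma \ref{l-ac}, $\nu(S_Q)=0$. Thus $a(Q):=\nu(Q)$ is a unit flow. The sets $S_Q$ are disjoint, so \eqref{sparse} gives
$$\mathcal E(a)\le2\sum_{Q\in\mathcal T}\int_{S_Q}(\cm_\phi\nu)^q<\infty.$$
By Lemma \ref{l-flow}, (iii) fails.

Conversely, suppose that $\capa_p(Q_0)>0$ for some $Q_0\Subset\Omega$, and let $a$ be a unit flow of finite energy. For $Q\in\mathcal T$, let
$$g_Q:=\sum_{R\in\ch(Q)}\frac{a(R)}{|R|}\chi_R.$$
For any dyadic $P\subset Q_0$, set $a(P):=\int_Pg_Q$, where $Q$ is the smallest member of $\mathcal T$ containing $P$. This extends $a$ to an additive function, and $\langle\rho\rangle_P\ge\langle\rho\rangle_Q/A$. Hence $m:=\sup_P\frac{a(P)}{\rho(P)}\chi_P$ satisfies
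$$\int_\cc m^q\ls\sum_{Q\in\mathcal T}\langle\rho\rangle_Q^{-q}\int_\cc(\cm g_Q)^q
\ls\sum_{Q\in\mathcal T}\sum_{R\in\ch(Q)}\langle\rho\rangle_R^{-q}[a(R)]^q|R|^{1-q}\le\mathcal E(a).$$
From \eqref{push} and $a(P)\le\rho(P)\langle m\rangle_P$, we get $\cm_\phi\nu_a\ls1+\cm m\in L^q_{\loc}(\cc)$. For every $n$, the measure $\nu_a$ is concentrated on the closures of the squares in the $n$-th generation of $\mathcal T$. Their total area is at most $2^{-n}|Q_0|$. So $\nu_a$ is singular and (ii) fails.

Finally, let $\Omega=\cc$ and let $\mu$ have compact support. If $h=\mu\cb h$ in $L^q(\cc)$, then $h$ has compact support and $\mathcal Ch$ is a solution in $W^{1,q}_{\loc}(\cc)$. Under (i) we get $h\in L^2(\cc)$, and then $h=0$ because $\cb$ is an isometry on $L^2(\cc)$. If (ii) fails for $\nu$, then the pathological solution $f_\nu$ is holomorphic near infinity and vanishes there. So $f_\nu=\mathcal Ch$ with $h:=\db f_\nu\in L^q(\cc)$, and $h=\mu\cb h\ne0$.
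\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
(i) Suppose that $\nu$ violates Theorem \ref{t2}(ii), and that $\nu(Q)=1$ for a square $Q\Subset\Omega$. For integers $j$ with $8^j\ge\langle\rho\rangle_Q$, let $O_j$ be the union of the maximal dyadic squares $R\subset Q$ with $\langle\rho\rangle_R>8^j$. As above, Lemma \ref{l-ac} gives $\nu(Q\setminus O_j)=0$. Each such $R$ has $\langle\rho\rangle_R\le4\cdot8^j$, and hence $|R\cap O_{j+1}|\le|R|/2$. Therefore
$$1=\nu(O_j)\le8^{j+1}\int_{O_j\setminus O_{j+1}}\cm_\phi\nu\le8^{j+1}|O_j|^{1/p}\,\|\cm_\phi\nu\|_{L^q(O_j\setminus O_{j+1})}.$$
It follows that $\sum_j(8^{jp}|O_j|)^{1-q}<\infty$. Since $\rho\in A_\infty(\cc)$, there is $c>0$ such that $|O_j|\le2|\{z\in Q:\ \rho(z)>c8^j\}|$. Thus the integral in \eqref{dist} converges.

(ii) Take $Q_0$ and $\nu$ from Lemma \ref{l-defect} with $E=\Omega$, and let $Q:=6Q_0$. By \eqref{growth} and the Sobolev--Poincar\'e inequality,
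$$\nu(R)\ls\langle\rho\rangle_R\int_{4R}(1+|Df|).$$
Let $O_t:=\{\cm(\rho\chi_Q)>t\}$. By Lemma \ref{l-ac}, $\nu$ is concentrated on $O_t$. Since $\rho\chi_Q$ is in weak $L^{2K/(K-1)}$ by \cite{A}, we have $|O_t|\le Ct^{-2K/(K-1)}$. Take a Whitney decomposition of $O_t$ such that the squares $4R$ lie in $O_t$ and have bounded overlap. For large $t$, the Whitney squares which meet $\overline{Q_0}$ are small and satisfy $\langle\rho\rangle_R\ls t$. Hence
$$\nu(\cc)\ls t\,|O_t|+t\int_{O_t\cap Q}|Df|.$$
As $t|O_t|\to0$, we get $\int_{O_t\cap Q}|Df|\gs1/t$ for large $t$. Now put $s:=Ct^{-2K/(K-1)}$.
\end{proof}

\begin{rem}\label{r-rad}
Let $\Omega=\cc$ and $\phi(z)=z\,h(|z|)$ with $h$ non-increasing. Then $\rho(z)=h(|z|)$, and the Dirac mass $\delta_0$ satisfies $\cm_\phi\delta_0(z)\ls|z|^{-2}/\rho(z)$. Consequently,
$$\int_{\{2^j<\rho\le2^{j+1}\}}(\cm_\phi\delta_0)^q\ls\big[2^{jp}\,|\{\rho>2^{j+1}\}|\big]^{1-q}.$$
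So \eqref{dist} is also necessary for these maps. For $h(t)=t^{1/K-1}$, the solution $1/\phi$ attains the order in Corollary \ref{c1}(ii). If $h(t)=\log^\beta(1/t)$ near $0$ with $\beta>1$, then $\mu$ is continuous near $0$ and $\cm_\phi\delta_0\in L^1_{\loc}(\cc)$. This gives examples of the type found in \cite{JMV}.
\end{rem}

\section{Solvability characterization and an application to the index}\label{s4}

In this section, $\mathcal L:=\db-\mu\partial$ and $\|\cdot\|_p$ is the norm of $L^p(\cc)$. The operator $\cb$ is invertible on $L^p(\cc)$ and symmetric for the bilinear pairing. Hence the transpose of $Id-\mu\cb$ on $L^q(\cc)$ is
\begin{equation}\label{dual}
Id-\cb\mu=\cb(Id-\mu\cb)\cb^{-1}\quad\text{on }L^p(\cc).
\end{equation}
We first show that only polynomials of degree at most $K$ are needed for local approximation.

\begin{lem}\label{l-approx}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ with the following property. Let $f\in C_c^\infty(\cc)$, $s>0$, and let $Q$ be a square such that $\langle|Df|^2\rangle_{\Lambda Q}\le s^2$ for all $\Lambda\ge1$. Then some polynomial $P$ of degree at most $K$ satisfies
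$$\int_{2Q}|D(f-P\circ\phi)|^2\le\varepsilon s^2|Q|+C_\varepsilon\int_Q\cm(|\mathcal Lf|^2).$$
\end{lem}

\begin{proof}
Let $\Lambda$ be large. Since $Id-\mu\cb$ is invertible on $L^2(\cc)$, there is $f_1\in W^{1,2}_{\loc}(\cc)$ with $\mathcal Lf_1=\chi_{\Lambda Q}\mathcal Lf$ and
$$\int_\cc|Df_1|^2\ls\int_{\Lambda Q}|\mathcal Lf|^2\le\Lambda^2\int_Q\cm(|\mathcal Lf|^2).$$
In the interior of $\Lambda Q$ we have $f-f_1=H\circ\phi$ with $H$ holomorphic. By \eqref{qs}, there are concentric discs $D_1\supset\phi(2Q)$ and $D_2\subset\phi(\Lambda Q)$ whose radii have ratio $\tau\ls\Lambda^{-1/K}$. Let $P$ be the Taylor polynomial of $H$ at their center, of degree $N:=\lfloor K\rfloor$. The orthogonality of monomials gives
\begin{align*}
\int_{2Q}|D((H-P)\circ\phi)|^2&\le K\int_{D_1}|H'-P'|^2\le K\tau^{2N+2}\int_{D_2}|H'|^2\\
&\ls\Lambda^{-2(N+1)/K}\left(\Lambda^2s^2|Q|+\int_\cc|Df_1|^2\right).
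\end{align*}
Since $N+1>K$, it remains to take $\Lambda$ large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By \eqref{dual}, (i) holds if and only if $Id-\mu\cb$ is bounded below on $L^p(\cc)$. This is equivalent to (ii), because $\db C_c^\infty(\cc)$ is dense in $L^p(\cc)$.

Assume (ii). By approximation, it holds for compactly supported Lipschitz functions. Fix $Q$, $t$ and $g$ as in (iii), and let $B$ denote the bracket in \eqref{tail}. Take a smooth $\theta$ with $\chi_Q\le\theta\le\chi_{2Q}$ and $|D\theta|\ls1/\ell(Q)$. Put
$$f:=\theta\,(g-\langle g\rangle_{2Q})\quad\text{and}\quad v:=|g-\langle g\rangle_{2Q}|\,|D\theta|.$$
Then $|\mathcal Lf|\le v$ and $|Df|\le|Dg|\chi_{2Q}+v$. The Sobolev--Poincar\'e inequality gives $\|v\|_p^p\ls B$. The weak type $(2,2)$ and $(p,p)$ bounds for $\cm$ show that the bounded open set $O:=\{\cm(|Df|)>3t\}$ satisfies $t^p|O|\ls B$.

Outside $O$ the function $f$ is $Ct$-Lipschitz. Let $f_t$ be an extension to $\cc$ with a comparable Lipschitz constant. It has compact support, and $Df_t=Df$ almost everywhere outside $O$. Therefore
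$$\int_Q\min\{|Dg|,t\}^p\le\||Df_t|\|_p^p+t^p|O|\ls\|\mathcal Lf_t\|_p^p+t^p|O|\ls\|v\|_p^p+t^p|O|\ls B,$$
which is (iii).

Now assume (iii). Let $f\in C_c^\infty(\cc)$ and $h:=\cm(|\mathcal Lf|^2)$, and let $L>1$ be a large number. The implicit constants below do not depend on $L$. For $s>0$, let $O_s:=\{\cm_2(|Df|)>s\}$ and $t:=Ls$. Take a Whitney decomposition of $O_s$ such that the squares $2Q$ have bounded overlap. Each Whitney square has $\langle|Df|^2\rangle_{\Lambda Q}\ls s^2$ for all $\Lambda\ge1$. Lemma \ref{l-approx} gives $g=P\circ\phi$ such that $e:=|D(f-g)|$ satisfies
\begin{equation}\label{err}
L^p\int_{2Q}e^2\le s^2|Q|+C_L\int_Qh.
\end{equation}
We claim that
\begin{equation}\label{one}
\int_Q\min\{|Df|,t\}^p\ls s^p|Q|+t^{p-2}\int_{2Q\cap\{|Df|>t/2\}}|Df|^2+L^ps^{p-2}\int_{2Q}e^2.
\end{equation}
If $\int_{2Q}e^2>s^2|Q|$, the last term exceeds $t^p|Q|$ and there is nothing to prove. Otherwise $\langle|Dg|^2\rangle_{2Q}\ls s^2$. Then \eqref{one} follows from \eqref{tail} and the pointwise bounds
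\begin{align*}
\min\{|Df|,t\}^p&\ls\min\{|Dg|,t\}^p+t^{p-2}e^2,\\
|Dg|^2\chi_{\{|Dg|>t\}}&\le4|Df|^2\chi_{\{|Df|>t/2\}}+4e^2.
\end{align*}
Insert \eqref{err} into \eqref{one} and sum over the Whitney squares. This gives
$$\int_{O_s}\min\{|Df|,Ls\}^p\ls s^p|O_s|+(Ls)^{p-2}\int_{\{|Df|>Ls/2\}}|Df|^2+C_Ls^{p-2}\int_{O_s}h.$$
We integrate over $s\in(0,\infty)$ with respect to $ds/s$. On the left, a point $z$ contributes $|Df(z)|^p$ whenever $|Df(z)|/L\le s<|Df(z)|$. Since $p>2$, the maximal theorem and the H\"older inequality yield
\begin{align*}
(\log L)\,\||Df|\|_p^p&\ls\||Df|\|_p^p+C_L\int_\cc[\cm_2(|Df|)]^{p-2}h\\
&\ls\||Df|\|_p^p+C_L\||Df|\|_p^{p-2}\|\mathcal Lf\|_p^2.
\end{align*}
For $L$ large enough, the first term on the right is absorbed and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
If $h\in L^2(\cc)$ has compact support, then so does the $L^2$ solution of $(Id-\mu\cb)\omega=h$. Hence $Id-\mu\cb$ has dense range in $L^q(\cc)$, and it is onto whenever it is Fredholm. By Theorem \ref{t3}, it remains to show that, if it is onto, then its kernel has dimension $N:=\sum_zn_p(z)\in[0,\infty]$. In that case its range $Y$ in $L^p(\cc)$ is closed and, by \eqref{dual}, the dimension in question is the codimension of $Y$.

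For a bounded function $\psi$ with compact support, let
$$g_\psi:=(\mathcal C\psi)\circ\phi\quad\text{and}\quad h_\psi:=\mathcal Lg_\psi=(1-|\mu|^2)\,\overline{\partial\phi}\,(\psi\circ\phi).$$
The function $g_\psi$ is holomorphic near infinity and vanishes there. So $\db g_\psi$ is the unique $L^2$ solution of $(Id-\mu\cb)\omega=h_\psi$. Any $L^p$ solution has compact support, and thus coincides with it. It follows that
$$h_\psi\in Y\quad\text{if and only if}\quad|Dg_\psi|\in L^p_{\loc}(\cc).$$
If $\phi(z)\notin\supp\psi$, then $\cb\psi$ is holomorphic near $\phi(z)$ and $|Dg_\psi|=\rho\,|(\cb\psi)\circ\phi|$ near $z$. So $|Dg_\psi|$ is in $L^p$ near $z$ exactly when
\begin{equation}\label{mom}
\int_\cc\frac{\psi(\zeta)}{[\zeta-\phi(z)]^{2+k}}\,d\zeta=0\quad\text{for all integers }0\le k<n_p(z).
\end{equation}

Choose finitely many pairs $(z,k)$ with $0\le k<n_p(z)$. Choose also a compact set $F$ of positive area which avoids the corresponding points $\phi(z)$ and on which $\rho\circ\phi^{-1}$ is bounded. For bounded $\psi$ supported in $F$, we have $h_\psi\in L^p(\cc)$. The chosen conditions \eqref{mom} are necessary for $h_\psi\in Y$. They are linearly independent, since a non-zero rational function cannot vanish almost everywhere on $F$. Hence the codimension of $Y$ is at least $N$.

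Suppose now that $N<\infty$. Then $S:=\{z:\ n_p(z)>0\}$ is finite and $\rho\in L^p_{\loc}(\cc\setminus S)$. Let
$$V:=\{h_\psi:\ \psi\in C_c^\infty(\cc\setminus\phi(S))\}\subset L^p(\cc).$$
If $b\in L^q(\cc)$ annihilates $V$, then the function $b\,(1-|\mu|^2)\overline{\partial\phi}\in L^1_{\loc}(\cc\setminus S)$ annihilates $C_c(\cc\setminus S)$ by uniform approximation, so $b=0$. Thus $V$ is dense in $L^p(\cc)$. For these $\psi$ we have $|Dg_\psi|\ls\rho$, so the $N$ conditions \eqref{mom} with $z\in S$ suffice for $h_\psi\in Y$. Therefore $V\subset Y+Z$ for a space $Z$ of dimension at most $N$. Since $Y+Z$ is closed, it equals $L^p(\cc)$. The codimension of $Y$ is therefore exactly $N$.
\end{proof}

\end{document}
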